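\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\lHom}{\operatorname{\mathcal{H}\!\mathit{om}}}
\newcommand{\lExt}{\operatorname{\mathcal{E}\!\mathit{xt}}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\El}{\mathscr{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
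\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}

\title[The spectral sequence for quiver sheaves with relations]
{A short proof of the spectral sequence\\ for twisted quiver sheaves with relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 18G15, 18G40, 14D20}
\keywords{Twisted quiver algebras, relations, Ext modules, Gruenberg resolution}

\begin{document}

\begin{abstract}
Bartocci, Bruzzo and Rava constructed a spectral sequence that computes the Ext modules over a twisted quiver algebra with relations from Ext modules over the underlying ringed space $(X,\OX)$. We give a short proof of their theorem, in both its local and its global form. The proof resolves the first argument of Ext by iterating a single four-term exact sequence. It also shows that their two hypotheses on the relations can be replaced by one weaker condition, the flatness of the quotient algebra over $\OX$.
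\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

In 1956 Eilenberg, Nagao and Nakayama \cite{ENN} studied the homological dimension of a quotient of a hereditary ring by means of a descending chain of products of ideals. The device became well known through Gruenberg's resolution in group homology \cite{Gr}, and was applied to finite-dimensional algebras by Bongartz \cite{Bo} and by Butler and King \cite{BK}. A general version, with an account of the history, may be found in \cite{IM}.

Quivers enter geometry through objects such as Higgs bundles, triples and ADHM sheaves, in which the vertices carry $\OX$-modules and the arrows are twisted by further sheaves. In this setting projective resolutions usually do not exist. For a quiver without relations, Gothen and King \cite{GK} built a special injective resolution, and deduced a long exact sequence comparing the Ext groups of quiver sheaves with those of $\OX$-modules. Mozgovoy \cite{Mo} obtained this sequence for representations in Grothendieck categories, and Kim and Lee \cite{KL} considered moment map relations. General relations were treated by Bartocci, Bruzzo and Rava \cite{BBR}, whose main theorem is the subject of this note.

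Write $\T$ for the path algebra of a finite quiver twisted by locally free sheaves $\M_\alpha$, and let $\A=\T/\K$ be its quotient by a sheaf of two-sided ideals. Theorem 5.1 of \cite{BBR} provides spectral sequences that start from Ext modules over $\OX$ and converge to $\lExt^\bullet_\A(\V,\W)$ and $\Ext^\bullet_\A(\V,\W)$, for arbitrary left $\A$-modules $\V$ and $\W$. Its hypotheses are:
\begin{itemize}
\item[(K1)] $\K^r/\K^{r+1}$ is locally free over $\OX$ for every $r\ge0$;
\item[(K2)] $\K$ is a flat right $\T$-module.
\end{itemize}
The proof in \cite{BBR}, which is the only one we know of, extends the method of \cite{GK}. It constructs a coresolution of $\W$ by Hom sheaves, using a surjectivity argument from \cite{GK}, an induction on the powers of $\K$ and the snake lemma. It then shows that all these powers are flat, in order to assemble an injective resolution of $\W$ over $\A$ out of one over $\OX$.

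After fixing notation in Section \ref{sec-alg}, we prove the theorem in Section \ref{sec-ss} by resolving $\V$ instead. Every left $\A$-module $\N$ fits into an exact sequence
\[
0\to\K\otimes_\T\N\to\A\otimes\M\otimes\N\to\A\otimes\N\to\N\to0 ,
\]
where $\M=\bigoplus_\alpha\M_\alpha$ and $\otimes$ is taken over the algebra spanned by the vertices. We start with $\N=\V$, repeat with the term on the left, and map the resulting resolution to an arbitrary injective resolution of $\W$. No injective module has to be constructed, and the exactness of the resolution can be checked on stalks, since only tensor products occur in it. Of (K1) we use only the flatness of $\A$, and (K2) turns out to follow from this (Proposition \ref{prop-K2}).

The algebraic ingredients are classical. Lemma \ref{lm-standard} is the standard resolution of a quiver representation, with its usual proof. Mozgovoy \cite[Thm.~3.3 and \S4]{Mo} already used it to resolve the first argument of Ext in the absence of relations. The four-term sequence is a one-sided version for sheaves of the relation sequence of Lewin \cite{Le} and Bergman and Dicks \cite{BD} (see also \cite{CQ}), and we read it off the first four members of the chain of \cite{ENN,Gr}. The resolution we obtain is thus of Gruenberg type, like those in \cite{BK} and \cite[Thm.~2.8]{IM}. Our contribution is the observation that, when built in this way, it requires neither projectivity nor any condition on $\V$, and gives exactly the first page found in \cite{BBR}.

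The last two sections are complements, and are not needed for the proof. Section \ref{sec-hyper} deduces a hypercohomology formula, and Section \ref{sec-ex} gives an example with a nonzero second differential.

\section{Twisted quiver algebras and their modules}\label{sec-alg}

Fix a ringed space $(X,\OX)$, with $\OX$ commutative, and a finite quiver with vertex set $I$, arrow set $E$, and head and tail maps $h,t\colon E\to I$. Let $\B=\bigoplus_{i\in I}\OX e_i$, where the $e_i$ are orthogonal idempotents. Given $\OX$-modules $\M_\alpha$, $\alpha\in E$, we make $\M=\bigoplus_\alpha\M_\alpha$ into a $\B$-bimodule by letting $e_i$ act on $\M_\alpha$ as $\delta_{i,h(\alpha)}$ from the left and as $\delta_{i,t(\alpha)}$ from the right. \emph{Tensor products without a subscript are over $\B$.}

\begin{defin}
The \emph{twisted quiver algebra} is the tensor algebra $\T=\bigoplus_{k\ge0}\M^{\otimes k}$, denoted $\M Q$ in \cite{BBR}. For a sheaf of two-sided ideals $\K\subseteq\T$ we put $\A=\T/\K$ and $\A^r=\K^r/\K^{r+1}$, with $\K^0=\T$. Each $\A^r$ is an $\A$-bimodule.
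\end{defin}

Tensor products, direct sums and products of ideals commute with taking stalks, and all arguments with elements are to be read on stalks.

A $\B$-module $\N$ is the same thing as the family of $\OX$-modules $\N_i=e_i\N$, and it is injective if and only if every $\N_i$ is. Since $(\M\otimes\N)_i=\bigoplus_{h(\alpha)=i}\M_\alpha\otimes_{\OX}\N_{t(\alpha)}$, we have
\begin{equation}\label{eq-ExtB}
\begin{aligned}
\Ext^q_\B(\N,\W)&=\bigoplus_{i\in I}\Ext^q_{\OX}(\N_i,\W_i),\\
\Ext^q_\B(\M\otimes\N,\W)&=\bigoplus_{\alpha\in E}\Ext^q_{\OX}(\M_\alpha\otimes_{\OX}\N_{t(\alpha)},\W_{h(\alpha)}),
\end{aligned}
\end{equation}
and the same formulas hold for $\lExt$. For a right $\B$-module $\F$ one has $\F\otimes\N=\bigoplus_i\F e_i\otimes_{\OX}\N_i$, so that $\F$ is flat over $\B$ if and only if it is flat over $\OX$.

\section{The spectral sequence}\label{sec-ss}

In the following theorem the sheaves $\M_\alpha$ are arbitrary. Condition (F1) follows from the case $r=0$ of (K1), and (F2) is (K2), so the statement contains \cite[Thm.~5.1]{BBR}.

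\begin{thm}\label{thm-main}
Assume that
\begin{itemize}
\item[\rm(F1)] $\A$ is a flat $\OX$-module;
\item[\rm(F2)] $\K$ is a flat right $\T$-module.
\end{itemize}
Let $\V$, $\W$ be left $\A$-modules, and put $\V^{(r)}=\A^r\otimes_\A\V$.
\begin{itemize}
\item[\rm a)] There is a first quadrant spectral sequence converging to $\lExt^{p+q}_\A(\V,\W)$, with
\[
\El_1^{p,q}=
\begin{cases}
\bigoplus_{i\in I}\lExt^q_{\OX}\big(\V^{(r)}_i,\W_i\big)&\text{if }p=2r,\\[4pt]
\bigoplus_{\alpha\in E}\lExt^q_{\OX}\big(\M_\alpha\otimes_{\OX}\V^{(r)}_{t(\alpha)},\W_{h(\alpha)}\big)&\text{if }p=2r+1.
\end{cases}
\]
\item[\rm b)] There is a first quadrant spectral sequence converging to $\Ext^{p+q}_\A(\V,\W)$, with
\[
E_1^{p,q}=
\begin{cases}
\bigoplus_{i\in I}\Ext^q_{\OX}\big(\V^{(r)}_i,\W_i\big)&\text{if }p=2r,\\[4pt]
\bigoplus_{\alpha\in E}\Ext^q_{\OX}\big(\M_\alpha\otimes_{\OX}\V^{(r)}_{t(\alpha)},\W_{h(\alpha)}\big)&\text{if }p=2r+1.
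\end{cases}
\]
\end{itemize}
\end{thm}

The proof rests on two exact sequences, one over $\T$ and one over $\A$.

\begin{lemma}\label{lm-standard}
For every left $\T$-module $\N$ the sequence of left $\T$-modules
\[
0\to\T\otimes\M\otimes\N\xrightarrow{\ \delta\ }\T\otimes\N\xrightarrow{\ \mu\ }\N\to0
\]
is exact, where $\mu(s\otimes n)=sn$ and $\delta(s\otimes m\otimes n)=sm\otimes n-s\otimes mn$.
\end{lemma}

\begin{proof}
Grade $\T\otimes\N=\bigoplus_{k\ge0}\M^{\otimes k}\otimes\N$ by $k$. Then $\T\otimes\M\otimes\N$ is its part of positive degree, and $\delta$ is the inclusion minus a map that lowers the degree by one. Thus $\delta$ preserves the top component of a nonzero element, and is injective. For the same reason, every element of $\T\otimes\N$ is congruent modulo $\operatorname{im}\delta$ to an element of degree zero. Since $\mu\delta=0$ and $\mu$ is the identity in degree zero, $\mu$ is surjective with kernel $\operatorname{im}\delta$.
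\end{proof}

\begin{prop}\label{prop-four}
If {\rm(F1)} holds, then for every left $\A$-module $\N$ there is an exact sequence of left $\A$-modules
\begin{equation}\label{eq-four}
0\to\K\otimes_\T\N\to\A\otimes\M\otimes\N\to\A\otimes\N\to\N\to0 .
\end{equation}
\end{prop}

\begin{proof}
Put $\F=\T\otimes\N$ and $\R=\ker\mu$. As $\K$ annihilates $\N=\F/\R$, we have a chain
$\K\R\subseteq\K\F\subseteq\R\subseteq\F$, and hence an exact sequence of left $\A$-modules
\[
0\to\K\F/\K\R\to\R/\K\R\to\F/\K\F\to\N\to0 .
\]
Here $\F/\K\F=\A\otimes\N$, and $\R/\K\R\simeq\A\otimes\M\otimes\N$ by Lemma \ref{lm-standard}. It remains to identify the first term. The multiplication map $\K\otimes_\T\F\to\F$ is the map $\K\otimes\N\to\T\otimes\N$, which is injective because $\T/\K$ is a flat right $\B$-module. So it is an isomorphism onto $\K\F$, and it carries the image of $\K\otimes_\T\R$ onto $\K\R$. By right exactness of the tensor product, $\K\F/\K\R\simeq\K\otimes_\T(\F/\R)=\K\otimes_\T\N$.
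\end{proof}

We shall also use the spectral sequence of a first quadrant double complex $D^{\bullet,\bullet}$ in an abelian category. It has $E_1^{p,q}=H^q(D^{p,\bullet})$ and converges to $H^{p+q}(\Tot D)$, and the same holds with the two indices interchanged \cite[\S5.6]{We}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $\A^r=\K^r\otimes_\T\A$, we have $\V^{(r)}=\K^r\otimes_\T\V$. By (F2), the inclusion $\K^r\subseteq\T$ induces an injection of bimodules $\K\otimes_\T\K^r\to\K$, whose image is $\K^{r+1}$. Hence $\K\otimes_\T\V^{(r)}\simeq\V^{(r+1)}$, and \eqref{eq-four} for $\N=\V^{(r)}$ reads
\begin{equation}\label{eq-step}
0\to\V^{(r+1)}\to\A\otimes\M\otimes\V^{(r)}\to\A\otimes\V^{(r)}\to\V^{(r)}\to0 .
\end{equation}
Joining these sequences end to end gives a resolution $\Pc_\bullet\to\V^{(0)}=\V$, with
\begin{equation}\label{eq-res}
\Pc_p=\A\otimes\Uc_p,\qquad\Uc_{2r}=\V^{(r)},\qquad\Uc_{2r+1}=\M\otimes\V^{(r)} .
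\end{equation}

Let $\W\to\J^\bullet$ be any injective resolution over $\A$. It is also an injective resolution over $\B$, because the functors $\Hom_\B(-,\J^q)=\Hom_\A(\A\otimes-,\J^q)$ are exact by (F1). Consider the first quadrant double complex
\[
D^{p,q}=\Hom_\A(\Pc_p,\J^q)=\Hom_\B(\Uc_p,\J^q).
\]
As $\Hom_\A(-,\J^q)$ is exact, the row $D^{\bullet,q}$ is a resolution of $\Hom_\A(\V,\J^q)$. Therefore $H^n(\Tot D)=\Ext^n_\A(\V,\W)$. The cohomology of the columns is $H^q(D^{p,\bullet})=\Ext^q_\B(\Uc_p,\W)$, which by \eqref{eq-ExtB} is the stated module $E_1^{p,q}$. This proves b).

For a), replace $\Hom$ by $\lHom$ in the definition of $D$. The restriction of $\J^q$ to an open set is injective, since extension by zero is an exact left adjoint of restriction. So $\lHom_\A(-,\J^q)$ is exact, and the total cohomology is $\lExt^n_\A(\V,\W)$ as before. The cohomology of the columns is $\lExt^q_\B(\Uc_p,\W)$, which is the stated sheaf $\El_1^{p,q}$.
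\end{proof}

For the twists considered in \cite{BBR}, the second hypothesis of the theorem can be omitted. The argument is the flat analogue of \cite[Lemmas 2.1 and 2.2]{IM}.

\begin{prop}\label{prop-K2}
If the $\M_\alpha$ are flat over $\OX$, then {\rm(F1)} implies {\rm(F2)}.
\end{prop}

\begin{proof}
The mirror image of Lemma \ref{lm-standard}, applied to the right $\T$-module $\A$, is an exact sequence
\[
0\to\A\otimes\M\otimes\T\to\A\otimes\T\to\A\to0 .
\]
The first two terms are flat right $\T$-modules, because $\A\otimes\M\otimes-$ and $\A\otimes-$ are exact functors. So on every stalk $\Tor_1^\T(\K,-)\simeq\Tor_2^\T(\A,-)=0$.
\end{proof}

\begin{rem}
The differential $\Pc_{2r+1}\to\Pc_{2r}$ is induced by $\delta$. Hence $d_1\colon\El_1^{2r,0}\to\El_1^{2r+1,0}$ sends $f$ to the morphism $m\otimes v\mapsto mf(v)-f(mv)$, and is, up to sign, the map $\gamma$ of \cite{BBR}. If $\K=0$ and the $\M_\alpha$ are flat, only the columns $p=0,1$ are present, and part b) amounts to the long exact sequence of \cite[Thm.~4.1]{GK}.
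\end{rem}

\section{Hypercohomology}\label{sec-hyper}

When the local spectral sequence is concentrated in its bottom row
\[
\Cc^\bullet=\El_1^{\bullet,0}=\lHom_\A(\Pc_\bullet,\W),
\]
this complex computes both the local and the global Ext modules.

\begin{cor}\label{cor-hyper}
In the situation of Theorem \ref{thm-main}, suppose that $\El_1^{p,q}=0$ whenever $q>0$. Then for every $n\ge0$
\[
\lExt^n_\A(\V,\W)\simeq\mathcal H^n(\Cc^\bullet),\qquad
\Ext^n_\A(\V,\W)\simeq\mathbb H^n(X,\Cc^\bullet).
\]
The vanishing holds if $\A$, $\V$ and the $\M_\alpha$ are locally free over $\OX$ and either {\rm(i)} they have finite rank, or {\rm(ii)} $X$ is a scheme and $\W$ is quasi-coherent.
\end{cor}

\begin{proof}
The vanishing implies that $\Cc^\bullet\to\Tot\lHom_\A(\Pc_\bullet,\J^\bullet)$ is a quasi-isomorphism, which gives the first formula. The sheaves $\lHom_\A(\Pc_p,\J^q)$ are flasque, because $\J^q$ is injective. So the hypercohomology is computed by the complex of global sections $\Tot D$, which gives the second.

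In case (i), call an $\OX$-module \emph{good} if it is locally a direct summand of a free module of finite rank. In case (ii), we may assume that $X$ is affine and that $\A$, $\V$, $\M_\alpha$ are free, and we call \emph{good} the sheaves associated with projective modules. In both cases good modules are stable under finite sums, direct summands, tensor products and kernels of epimorphisms. By \eqref{eq-step} and induction, all the $\Uc_p$ are good. It therefore suffices to show that $\lExt^q_{\OX}(\OX^{\oplus S},\W_i)=0$ for $q>0$. This is clear in case (i), where $S$ is finite. In case (ii) this sheaf is associated with the presheaf $U\mapsto\prod_S H^q(U,\W_i)$, which vanishes on affine open sets.
\end{proof}

\begin{rem}
In \cite[Cor.~5.7 and Thm.~6.1]{BBR} these formulas are stated, under (K1) and (K2), for any locally free $\V$ on any ringed space. We do not claim them in that generality. For infinite $S$ the functor $\lHom_{\OX}(\OX^{\oplus S},-)$ is an infinite product, and products of sheaves need not be exact. This issue does not arise in the proof of Theorem \ref{thm-main}, which holds for arbitrary ranks.
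\end{rem}

\section{An example: a nonzero second differential}\label{sec-ex}

It is noted in \cite{BBR} that the spectral sequence need not degenerate at the second page. The resolution \eqref{eq-res} makes this easy to see. Let $X$ be a point with $\OX=\Z$, and take the untwisted quiver with one vertex and one loop $x$. Put
\[
\T=\Z[x],\qquad\K=(x^2-2),\qquad\V=\W=\A/x\A=\mathbb F_2 .
\]
Then $\K\simeq\T$, and $\A^r\simeq\A$ is free of rank two over $\Z$, so that (K1) and (K2) hold. We have $\V^{(r)}\simeq\V$ for all $r$, whence
\[
E_1^{p,q}\simeq\Ext^q_\Z(\mathbb F_2,\mathbb F_2)=\mathbb F_2\qquad\text{for all }p\ge0\text{ and }q=0,1 .
\]
Every $\Pc_p$ is isomorphic to $\A/2\A=\mathbb F_2[x]/(x^2)$, and exactness forces every differential of $\Pc_\bullet$ to be multiplication by $x$. Since $\A$ is commutative and $x\W=0$, the induced maps on $E_1^{p,q}=\Ext^q_\A(\Pc_p,\W)$ vanish. Thus $E_2=E_1$ is nonzero in every total degree. On the other hand, the free resolution $0\to\A\xrightarrow{x}\A\to\V\to0$ shows that $\Ext^n_\A(\V,\W)=0$ for $n\ge2$. As there are only two nonzero rows, $d_2\ne0$.

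\end{document}
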